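\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\hM}{\hat{M}}
\newcommand{\RDist}{\mc{D}_{\mathrm{R}}}
\newcommand{\LRD}{\mathscr{L}_{\mathrm{R}}}
\newcommand{\wRol}{\widetilde{\mathsf{Rol}}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

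\begin{document}

\title[Controllability of the Rolling Model]{Controllability of the Rolling Model\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the obstructions to the controllability of two Riemannian
manifolds of dimension $n\geq3$ rolling without slipping or spinning. There are
exactly two. Near a generic point of a non-open orbit, either the manifolds have
small holonomy relative to the same space form, or they are warped bundles with
the same fiber over products of Riemannian, K\"ahler, hyperk\"ahler and
quaternion-K\"ahler manifolds. This gives a necessary and sufficient condition
for the complete controllability of analytic manifolds, and for the local
controllability of smooth ones. As global applications, we characterize the
smooth manifolds whose rolling against an irreducible symmetric space of
non-constant curvature is completely controllable, and we show that the
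classical controllability theorem for surfaces holds in every dimension when one
of the two metrics is generic.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first question about a non-holonomic system is whether its constraints on
velocities conceal a constraint on positions. For two surfaces rolling without
slipping or spinning, the answer is contained in the works of Bryant and
Hsu~\cite{BH} and of Agrachev and Sachkov~\cite[Chapter 24]{AS}. The reachable
sets, or orbits, have dimension $2$ or $5$, and two complete simply connected
oriented surfaces can be rolled from any state to any other one precisely when
they are not isometric. The model makes sense for two Riemannian manifolds
$(M,g)$ and $(\hM,\hat g)$ of any dimension $n$. In the intrinsic formulation
of~\cite{CK0,GGMS}, it is a distribution $\RDist$ of rank $n$ on a state space
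$Q$ of dimension $2n+\frac{n(n-1)}2$. The controllability problem asks for which
pairs of manifolds $Q$ is a single orbit.

To our knowledge, there are two further situations in which this problem has
been solved. If $\hM$ is a space form, then $\RDist$ is a principal connection
and the question becomes one about a holonomy group~\cite{CK1,CGK1,CGKM}. If
$n=3$, Chitour and Kokkonen~\cite{CK0,CK3} showed by a long analysis of Lie
brackets that, along a dense open subset of a non-open orbit, the two manifolds
are locally isometric, or are warped products, or are contact manifolds of a
special kind. Beyond these cases there are partial criteria, the main one being
that the orbit of a state is open if the difference of the two curvature
operators is invertible there~\cite{CK0,Grong}. Neither method appeared to
extend. Chitour, Godoy Molina and Kokkonen proved in~\cite{Sym}, under
genericity assumptions, that the principal bundle structure exists only for
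space forms. They also point out, there and in~\cite[Section 6.1]{Survey}, that
computing the brackets of $\RDist$ for general $n$ seems out of reach.

Here we solve the problem for every $n\geq3$, with no assumption on the
curvatures. Our main result, Theorem~\ref{th:main}, says that a non-open orbit
can only have two causes. The first is that, for some $c\in\R$, the local
holonomy algebras of $M$ and $\hM$ relative to the space form of curvature $c$
do not together span the isometry algebra of that space form. The second is that
$M$ is locally a bundle with an explicit warped metric over a product of
Riemannian, K\"ahler, hyperk\"ahler and quaternion-K\"ahler manifolds, and that
$\hM$ is obtained by keeping the fiber and replacing the factors of the base by
others of the same type. Two analytic manifolds are completely controllable if
and only if neither situation occurs. For smooth manifolds, the same condition
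is equivalent to local controllability at every state. We deduce two global
results in the smooth category. The rolling of any manifold against an
irreducible symmetric space of non-constant curvature is completely controllable
if and only if the two holonomy algebras span $\so(n)$
(Theorem~\ref{th:symm}). A complete manifold satisfying an explicit generic
condition is completely controllable against \emph{every} complete manifold,
except those with the same oriented universal covering
(Theorem~\ref{th:generic}).

We do not compute the Lie algebra generated by $\RDist$. Instead, we regard an
orbit as a correspondence between the two frame bundles, and ask whether it
forces them to have a common quotient. If so, the quotient provides tensor
fields on $M$ and $\hM$ which agree along the orbit, and Berger's list
determines the geometry. If not, a certain Lie algebra of vector fields must be
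finite dimensional, and the symmetries of the curvature tensor make it a
quotient of the isometry algebra of a space form. Several ideas are borrowed.
The alternative itself is suggested by Furstenberg's comparison of disjointness
and common factors~\cite{Fur}. The finiteness argument adapts the method of
Segre chains of Baouendi, Ebenfelt and Rothschild~\cite{BER}, see also
Tanaka~\cite{Tanaka}. Our use of Berger algebras follows Cleyton and
Swann~\cite{CS} and Cleyton, Moroianu and Semmelmann~\cite{CMS}. The latter
obtained submersions with parallel curvature from connections with parallel skew
torsion. In their setting the fibers are locally homogeneous and there are no
warping functions.

Section~\ref{sec:not} fixes the notation and recalls what we need about Berger
algebras. The two obstructions are described in Section~\ref{sec:obs}, which
ends with the statement of the main theorem. Section~\ref{sec:inv} establishes
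the above alternative, and Section~\ref{sec:warp} reconstructs the warped
bundles. The proof of the main theorem is completed in Section~\ref{sec:contr},
where the two applications are also given.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and terminology}\label{sec:not}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(M,g)$ and $(\hM,\hat g)$ are smooth, connected and oriented, of
dimension $n\geq3$. Completeness is assumed only where it is stated. The state
space $Q=Q(M,\hM)$ consists of the triples $q=(x,\hat x;A)$, where
$A\colon T|_xM\to T|_{\hat x}\hM$ is an orientation preserving isometry. A
\emph{rolling curve} is an absolutely continuous curve $(x(t),\hat x(t);A(t))$
such that $\dot{\hat x}=A\dot x$ and $A(t)$ takes parallel fields along $x(t)$
to parallel fields along $\hat x(t)$. Its length is that of $x(t)$. The
velocities of rolling curves form the distribution $\RDist$, and $\LRD(X)|_q$ is
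the vector of $\RDist|_q$ lying over $X\in T|_xM$. The \emph{orbit} of $q$ is
the set of endpoints of the rolling curves starting at $q$. It is an immersed
submanifold of $Q$.

\begin{definition}
The rolling model is \emph{completely controllable} if $Q$ is a single orbit. It
is \emph{locally controllable at $q$} if, for every $\varepsilon>0$, the
endpoints of the rolling curves of length less than $\varepsilon$ starting at
$q$ form a neighborhood of $q$. A submanifold $O\subset Q$ is \emph{invariant}
if $\RDist|_q\subset T|_qO$ for all $q\in O$.
\end{definition}

We use the orbit theorem and the theorems of Chow--Rashevskii and Nagano as they
are stated in~\cite[Chapter 5]{AS}. We also use Krener's
theorem~\cite[Chapter 8]{AS} in the following form. For a bracket generating
family of vector fields on an $m$-dimensional manifold, the points reached from
a given one along at most $m$ arcs of integral curves contain a non-empty open
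set.

Put $V=\R^n$, $\mf k=\so(n)$ and $\mf p=V\oplus\mf k$, with the inner product
$\langle a,b\rangle=-\frac12\mathrm{tr}(ab)$ on $\mf k$. We identify
$\bigwedge^2V$ with $\mf k$ by
$(X\wedge Y)Z=\langle Z,Y\rangle X-\langle Z,X\rangle Y$. A curvature tensor is
then a symmetric endomorphism $R$ of $\mf k$ satisfying the first Bianchi
identity, and constant curvature $c$ corresponds to the scalar $c$. An element
$b\in\mf k$ acts on $R$ by $(b\cdot R)a=[b,Ra]-R[b,a]$. Each $R$ defines a
skew-symmetric bracket on $\mf p$ by
\[
[a,b]_R=[a,b],\qquad [a,v]_R=av,\qquad [v,v']_R=-R(v\wedge v'),
\]
for $a,b\in\mf k$ and $v,v'\in V$. For $R=c$ one gets the isometry algebra of
the simply connected space form of curvature $c$.

Let $\mc F$ and $\hat{\mc F}$ be the oriented orthonormal frame bundles. The
soldering form and the Levi-Civita connection identify vector fields on $\mc F$
with maps $\mc F\to\mf p$, and $w^*$ denotes the field with constant value $w$.
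Tensor fields on $M$ are identified with equivariant maps $\tau$ on $\mc F$, so
that $v^*(\tau)=\nabla_v\tau$ and $a^*(\tau)=-a\cdot\tau$. The curvature is a
map $u\mapsto R_u$, and the structure equations read
\begin{equation}\label{eq:bracket}
[Y,Z]=Y(Z)-Z(Y)+[Y,Z]_R .
\end{equation}
Here $Y(Z)$ is the derivative of the map $Z$ along $Y$, and the last term is
computed pointwise. The same notation is used on $\hat{\mc F}$. The map
$(u,\hat u)\mapsto\hat u\circ u^{-1}$ makes $\mc F\times\hat{\mc F}$ a principal
$\SO(n)$-bundle over $Q$. The preimage of $\RDist$ is spanned by the fields
\[
w^\Delta:=(w^*,w^*),\qquad w\in\mf p,
\]
see~\cite{BH,Grong}. The \emph{rolling curvature} at $(u,\hat u)$ is
$\wRol=R_u-\hat R_{\hat u}$.

For a subalgebra $\mf e\subset\mf k$, let $\mc K(\mf e)$ be the space of
curvature tensors with values in $\mf e$. Their values span an ideal $\mf b$ of
$\mf e$, with $\mc K(\mf b)=\mc K(\mf e)$. It is called the \emph{Berger
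algebra} of $\mf e$. We call it reducible or irreducible according to its action
on $V$; in particular, $\mf b=0$ is reducible. The following facts are
classical, see~\cite{Berger,Simons} and~\cite[Section 4]{CS}.

\begin{theorem}\label{th:berger}
Let $\mf b$ be a Berger algebra.
\begin{itemize}
\item[(i)] There are orthogonal decompositions
$V=V_0\oplus V_1\oplus\dots\oplus V_k$ and
$\mf b=\mf b_1\oplus\dots\oplus\mf b_k$, where $\mf b_i\subset\so(V_i)$ is a
non-zero irreducible Berger algebra. Moreover,
$\mc K(\mf b)=\bigoplus_i\mc K(\mf b_i)$.
\item[(ii)] An irreducible Berger algebra $\mf b\subset\so(m)$, $m\geq2$, is the
isotropy algebra of an irreducible symmetric space, or one of $\mf{su}(m/2)$,
$\mf{sp}(m/4)$, $\mf g_2\subset\so(7)$, $\mf{spin}(7)\subset\so(8)$. Unless
$\mf b$ is $\so(m)$ or $\mf u(m/2)$, all the elements of $\mc K(\mf b)$ are
Einstein.
\end{itemize}
\end{theorem}

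The next consequence is in the spirit of~\cite{CS}. We include a proof.

\begin{lemma}\label{le:cubic}
Let $\mf b\subset\so(m)$, $m\geq2$, be an irreducible Berger algebra, and let
$\xi\colon\R^m\to\so(m)$ be linear and $\mf b$-equivariant. Then
$\langle\xi_XY,Z\rangle$ is a $3$-form. If $\xi$ is non-zero and has values in
$\mf b^\perp$, then $\mf b$ is $\mf{su}(3)\subset\so(6)$ or
$\mf g_2\subset\so(7)$.
\end{lemma}

\begin{proof}
The components of $\xi$ in $\mf b$ and $\mf b^\perp$ can be treated separately.
If $\xi\neq0$ has values in $\mf b$, then it is injective and
$\xi_{\xi_XY}=[\xi_X,\xi_Y]$. Hence $\xi_XY=-\xi_YX$.

Let $\xi$ have values in $\mf b^\perp$. If $\mf b$ is the isotropy algebra of an
irreducible symmetric space, the curvature of that space is a tensor
$R_0=\sum_jr_j\langle b_j,\cdot\rangle b_j$, with $b_j\in\mf b$, whose Ricci
tensor is a scalar $\lambda\neq0$. One has $\sum r_jb_j^2=-\lambda$ on $\R^m$,
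and the Bianchi identity gives $\sum r_jb_jab_j=-R_0a$ for $a\in\so(m)$.
Therefore $\sum r_j[b_j,[b_j,a]]=-2\lambda a$ for $a\in\mf b^\perp$. Since $\xi$
intertwines these two operators, $\xi=0$.

The groups $\mathrm{Sp}(m/4)$ and $\mathrm{Spin}(7)$ contain $-\mathrm{id}$, so
they fix no non-zero tensor of order three. The center of $\mathrm{SU}(l)$ fixes
such a tensor only if $l=3$, and then the invariants of $\mathrm{SU}(3)$ are
spanned by the real and imaginary parts of the determinant. Finally,
$\mf g_2^\perp\cong\R^7$, so in that case $\xi$ is a multiple of the associative
$3$-form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions to Controllability}\label{sec:obs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Holonomy Relative to a Space Form}

For $c\in\R$, consider the connection $\nabla^c_XY=\nabla_XY+[X,Y]_c$ on
$TM\oplus\so(TM)$. By~\eqref{eq:bracket},
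\begin{equation}\label{eq:nablac}
[v^*,Y]=\nabla^c_vY-(R-c)(v\wedge\pr_VY),\qquad v\in V.
\end{equation}
For a connected open set $U\subset M$, let $\hol^c(U)$ be the smallest
$\nabla^c$-parallel subbundle over $U$ which contains the image of $R-c$. By the
Ambrose--Singer theorem, its fibers are the holonomy algebras of the rolling of
$U$ against the space form of curvature $c$, studied in~\cite{CK1,CGK1,CGKM}. In
particular, they are subalgebras for $[\cdot,\cdot]_c$. For $c=0$ this is the
affine holonomy algebra. For $c\neq0$ it is the holonomy algebra of the
Riemannian or Lorentzian cone over $U$; thus $\hol^1$ is proper for Sasakian
manifolds, and for suitably normalized nearly K\"ahler $6$-manifolds and nearly
parallel $G_2$-manifolds~\cite{Bar}.

\begin{definition}
A state $q=(x,\hat x;A)$ has \emph{small holonomy} if there are $c\in\R$ and
connected open neighborhoods $U$ of $x$ and $\hat U$ of $\hat x$ such that
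\[
\hol^c(U)|_x+A^{-1}\big(\hol^c(\hat U)|_{\hat x}\big)\neq T|_xM\oplus\so(T|_xM).
\]
\end{definition}

\begin{proposition}\label{pr:hol}
The rolling model is not locally controllable at a state with small holonomy.
\end{proposition}

\begin{proof}
Otherwise the orbit of that state in $Q(U,\hat U)$ is open. Its preimage $P$ in
$\mc F\times\hat{\mc F}$ is an open orbit of the fields $w^\Delta$. Along an
integral curve of $w^\Delta$, the subspaces $\hol^c(U)$ and $\hol^c(\hat U)$ of
$\mf p$ are both moved by $\exp(-t[w,\cdot]_c)$. Hence their sum has constant
rank on $P$, smaller than $\dim\mf p$. It follows that the fields $w^\Delta$,
$(Y,0)$ and $(0,\hat Y)$, where $Y$ and $\hat Y$ are sections of $\hol^c(U)$ and
$\hol^c(\hat U)$, span a distribution on $P$ of constant positive corank.
By~\eqref{eq:nablac} and
\[
[v^\Delta,v'^\Delta]=-c\,(v\wedge v')^\Delta
-\big((R-c)(v\wedge v'),(\hat R-c)(v\wedge v')\big),
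\]
it is stable under brackets with the $w^\Delta$, hence under their flows. By the
orbit theorem it contains $TP$, which is absurd.
\end{proof}

\subsection{Warped Bundles}

A \emph{type} is a triple $(d,m,s)$ with $d\in\{0,1,3\}$, $m\geq2$ and $s\in\R$,
where $s=0$ unless $d=3$. Its Lie algebra is $\R^d$, with basis
$\epsilon_1,\dots,\epsilon_d$. If $d=3$, the bracket is given by
$[\epsilon_1,\epsilon_2]=s\epsilon_3$ and its cyclic permutations.

\begin{definition}
A \emph{block} of type $(d,m,s)$ is an $m$-dimensional Riemannian manifold
$(N,h)$ with orthogonal almost complex structures $J_1,\dots,J_d$, satisfying
$J_1J_2=J_3$ if $d=3$, and with an $\R^d$-valued $1$-form $\eta$, such that
$\Omega:=\sum_\mu h(J_\mu\cdot,\cdot)\epsilon_\mu$ verifies
\begin{equation}\label{eq:block}
\diff\eta(X,Y)+[\eta(X),\eta(Y)]=\Omega(X,Y),\qquad
\nabla_X\Omega+[\eta(X),\Omega]=0.
\end{equation}
\end{definition}

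\begin{remark}
Locally, blocks are arbitrary Riemannian manifolds if $d=0$, K\"ahler manifolds
if $d=1$, and hyperk\"ahler manifolds if $d=3$ and $s=0$. If $s\neq0$, they are
the quaternion-K\"ahler manifolds with a prescribed non-zero scalar curvature,
which for $m=4$ means Einstein and half conformally flat.
\end{remark}

\begin{definition}
\emph{Fiber data} consist of
\begin{itemize}
\item $k\geq0$ types, with Lie algebras $\mf a_1,\dots,\mf a_k$;
\item a connected Riemannian manifold $(F,g_F)$, possibly a point;
\item a homomorphism $\rho$ from $\mf a=\bigoplus_i\mf a_i$ to the Lie algebra
of Killing fields of $F$;
\item positive functions $f_1,\dots,f_k$ on $F$ annihilated by $\rho(\mf a)$.
\end{itemize}
They are \emph{proper} if $\dim F\geq1$ or $k\geq2$. Given blocks $(N_i,h_i)$ of
these types, put $N=\prod_iN_i$, $\eta=\sum_i\eta_i$ and
$\Omega=\sum_i\Omega_i$. The associated \emph{warped bundle} is $N\times F$ with
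the metric
\[
g=\sum_{i=1}^kf_i(y)^2h_i+g_F\big(\diff y-\rho(\eta),\diff y-\rho(\eta)\big),
\qquad y\in F.
\]
\end{definition}

The horizontal lift of $X\in TN$ is $\wt X=X+\rho(\eta(X))$. We write $V_i$ for
the horizontal lift of $TN_i$.

\begin{definition}
A state $q=(x,\hat x;A)$ is a \emph{twin state} if neighborhoods of $x$ and
$\hat x$ can be identified isometrically with warped bundles $N\times F$ and
$\hat N\times F$ having the same proper fiber data, in such a way that
$x=(z,y)$, $\hat x=(\hat z,y)$, the map $A$ is the identity on $T|_yF$, and
\[
A\wt X=\wt{A_iX},\qquad X\in T|_{z_i}N_i,
\]
for some isometries $A_i\colon T|_{z_i}N_i\to T|_{\hat z_i}\hat N_i$ with
$A_i^*\hat\Omega_i=\Omega_i$.
\end{definition}

Such $A_i$ exist between any two tangent spaces of blocks of the same type.
Hence two suitably oriented warped bundles with the same proper fiber data
always have twin states, however different their blocks may be. The case $k=0$
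is that of a local isometry from $M$ to $\hM$.

\begin{proposition}\label{pr:twin}
The rolling model is not locally controllable at a twin state.
\end{proposition}

\begin{proof}
Let $X,Y$ be vector fields on $N_i$, let $X'$ be one on $N_j$ with $j\neq i$,
and let $W,W'$ be tangent to the fibers. By~\eqref{eq:block},
$[\wt X,\wt Y]=\wt{[X,Y]}+\rho(\Omega(X,Y))$, and the Koszul formula gives
\begin{equation}\label{eq:LC}
\begin{gathered}
\nabla_WW'=\nabla^F_WW',\qquad \nabla_W\wt X=B_i(W)\wt X,\qquad
\nabla_{\wt X}W=[\wt X,W]+B_i(W)\wt X,\\
\nabla_{\wt X'}\wt X=0,\qquad
\nabla_{\wt X}\wt Y=\wt{\nabla_XY}+\tfrac12\rho(\Omega(X,Y))
-h_i(X,Y)f_i\,\mathrm{grad}f_i .
\end{gathered}
\end{equation}
Here $B_i(W)$ is the endomorphism of $V_i$ defined by
\[
g(B_i(W)\wt X,\wt Y)=f_iW(f_i)h_i(X,Y)-\tfrac12g_F\big(\rho(\Omega(X,Y)),W\big).
\]

Consider a short rolling curve starting at the twin state, and write
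$x(t)=(z(t),y(t))$. Let $\Phi_t$ be the local flow on $F$ of the time-dependent
Killing field $\rho(\eta(\dot z(t)))$. It is the horizontal transport along $z$,
and it preserves $g_F$ and the $f_i$. If $P_t$ is the parallel transport along
$z$ in $N$, the second equation in~\eqref{eq:block} says that
\begin{equation}\label{eq:transport}
\rho(\Omega(P_tX,P_tY))=(\Phi_t)_*\rho(\Omega(X,Y)).
\end{equation}
Put $\bar y(t)=\Phi_t^{-1}(y(t))$. Let $D$ be the connection on the bundle
$TF\oplus T|_{z(0)}N$ over $F$ which is $\nabla^F$ on the first summand and
trivial on the second. The formula
\[
\Psi_t(W,X_1,\dots,X_k)=(\Phi_t)_*W+\sum_if_i^{-1}\wt{P_tX_i}
\]
defines an isometry from the fiber of this bundle at $\bar y(t)$ onto
$T|_{x(t)}M$. By~\eqref{eq:LC} and~\eqref{eq:transport},
\[
\Psi_t^{-1}\circ\nabla_t\circ\Psi_t=D_t+\Gamma_{\bar y(t)}(\Psi_t^{-1}\dot x),
\]
where the tensor $\Gamma$ depends only on the fiber data and on the values of
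$h_i$ and $\Omega_i$ at $z(0)$. Let $u(t)$ be a parallel frame along $x(t)$, and
put $v(t)=u(t)^{-1}\dot x(t)$ and $e(t)=\Psi_t^{-1}u(t)$. Then
\[
\dot{\bar y}=\pr_{TF}(ev),\qquad D_te=-\Gamma_{\bar y}(ev)\,e .
\]
Do the same on $\hM$ with the frame $A(t)u(t)$, and identify $T|_{z(0)}N$ with
$T|_{\hat z(0)}\hat N$ by the $A_i$. We obtain the same equation, with the same
$v(t)$ and the same initial value. Hence $A(t)=\hat\Psi_t\circ\Psi_t^{-1}$.

If $k\geq1$, it follows that $A(t)V_1=\hat V_1$, where $0<\dim V_1<n$ because
the data are proper. If $k=0$, it follows that $\hat x(t)=x(t)$. In both cases,
short rolling curves remain in a submanifold of positive codimension.
\end{proof}

\subsection{The Main Theorem}

We call a state \emph{obstructed} if it has small holonomy or is a twin state.
Our main result says that there is no further obstruction.

\begin{theorem}\label{th:main}
Let $(M,g)$ and $(\hM,\hat g)$ be smooth connected oriented Riemannian manifolds
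of dimension $n\geq3$.
\begin{itemize}
\item[(i)] Every invariant submanifold of $Q$ of positive codimension, and in
particular every non-open orbit, has a dense open subset consisting of
obstructed states.
\item[(ii)] The rolling model is locally controllable at every state if and only
if there is no obstructed state. In that case it is completely controllable.
\item[(iii)] If both manifolds are real analytic, then the rolling model is
completely controllable if and only if there is no obstructed state.
\end{itemize}
\end{theorem}

\begin{example}
Let $h$ be a metric on a surface, with area form $\diff\eta$. Apart from local
isometries, twin states in dimension three come from the metrics
\[
\diff r^2+f(r)^2h\qquad\text{and}\qquad(\diff t-\beta\eta)^2+h,
\]
where $f$, or the constant $\beta$, is the same for both manifolds while $h$ is
free. These are the warped products and contact manifolds which appear
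in~\cite{CK3}. In dimension four one finds local isometries, products of two
surfaces, warped products with a common base of dimension one or two and a
common warping function, and, away from the zeros of $\rho(\epsilon_1)$, the
metrics
\[
\diff r^2+\varphi(r)^2(\diff t-\eta)^2+f(r)^2h,
\]
with the same $\varphi$ and $f$ for both manifolds.
\end{example}

\begin{remark}
Like the three-dimensional classification, part (i) is local. Smooth manifolds
with obstructed states may still be completely controllable by means of long
curves. For instance, two copies of a manifold with an analytic metric can be
made to differ in a small ball only, which leaves twin states elsewhere. This is
why analyticity is assumed in (iii). We also do not list the individual orbits
of a pair with obstructed states.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant Submanifolds of the Rolling Distribution}\label{sec:inv}
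%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Common Factor}

Let $O\subset Q$ be a connected embedded invariant submanifold of positive
codimension, and let $P\subset\mc F\times\hat{\mc F}$ be its preimage. The
fields $w^\Delta$ are tangent to $P$. Hence $O$ projects onto open sets
$U\subset M$ and $\hat U\subset\hM$, and the projections
$\pi\colon P\to\mc F|_U$ and $\hat\pi\colon P\to\hat{\mc F}|_{\hat U}$ are
submersions. At $p=(u,\hat u)$,
\[
T|_pP=\{(w,\hat w)\in\mf p\oplus\mf p\ |\ w-\hat w\in\Sigma_p\}
\]
for a proper subspace $\Sigma_p\subset\mf p$. Since $[v^\Delta,v'^\Delta]$ is
tangent to $P$,
\begin{equation}\label{eq:Rol}
\wRol(\mf k)\subset\Sigma\cap\mf k .
\end{equation}

To \emph{shrink} $O$ means to replace it by a non-empty connected open subset,
changing $P$, $U$ and $\hat U$ accordingly. We do this finitely many times, for
three purposes. First, it makes the rank of a span or of a kernel constant.
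Second, if sections of a bundle of rank $\nu$ are differentiated repeatedly,
then after shrinking the derivatives of order at most $\nu$ span a subbundle
which is stable under further differentiation. Third, a map which is locally
constant on the fibers of $\pi$ descends to $\mc F|_U$ after shrinking, and
likewise for $\hat\pi$. All our constructions are $\SO(n)$-equivariant, so the
open sets involved do come from $O$.

Let $\mc E$ be the distribution generated by $\ker\pi_*+\ker\hat\pi_*$ under Lie
brackets. After shrinking, it has constant rank and is involutive. We think of
its local leaf space as the common factor of $\mc F$ and $\hat{\mc F}$
determined by $O$. Put
\[
E_p=\{w\in\mf p\ |\ (w,w)\in\mc E|_p\}.
\]
Then $\Sigma\subset E$, and $\mc E|_p=\{(w,\hat w)\in T|_pP\ |\ w\in E_p\}$.

\begin{definition}
A \emph{matched tensor} is a smooth equivariant map $\tau$ from $P$ to a tensor
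representation of $\SO(n)$ which is annihilated by $\ker\pi_*$ and
$\ker\hat\pi_*$, or equivalently by $\mc E$. A subbundle is matched if the
orthogonal projection onto it is. We put $\nabla_v\tau=v^\Delta(\tau)$.
\end{definition}

After shrinking, a matched tensor is a pair of tensor fields, on $U$ and on
$\hat U$, which correspond to each other under $A$ for all
$(x,\hat x;A)\in O$.

\begin{lemma}\label{le:matched}
The following properties hold.
\begin{itemize}
\item[(i)] The bundle $E$ is matched, and $E_p$ is closed under
$[\cdot,\cdot]_{R_u}$.
\item[(ii)] If $\tau$ is matched, then so is $\nabla\tau$, and $\tau(p)$ is
annihilated by $E_p\cap\mf k$.
\item[(iii)] For $v\in V$, the operator $e\mapsto v^\Delta(e)+[v,e]_R$ preserves
the sections of $\Sigma$ and those of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The fields $w^\Delta$ preserve both fibrations, hence $\mc E$. They therefore
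project to the local leaf space of $\mc E$, and $E_p$ is the set of $w$ whose
projection vanishes at the leaf of $p$. This proves (i), because the bracket of
two fields vanishing at a point vanishes there. It also shows that $\nabla\tau$
is matched. For $a\in E_p\cap\mf k$, one has
$a\cdot\tau(p)=-a^\Delta|_p(\tau)=0$. Finally, by~\eqref{eq:bracket}, the field
$[v^\Delta,(e,0)]$ equals $(v^\Delta(e)+[v,e]_R,0)$, and $[v^\Delta,(e,e)]$ has
the same first component. This gives (iii).
\end{proof}

\begin{lemma}\label{le:holcrit}
Let $E'$ be $\Sigma$ or $E$. If $R-c$ has values in $E'$ for some constant $c$,
then, after shrinking, $E'$ contains $\hol^c(U)$ and $\hol^c(\hat U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:matched}(iii) and the hypothesis, $E'$ is stable under the
operators $v^\Delta+[v,\cdot]_c$. So it contains all the iterated
$\nabla^c$-derivatives of the maps $(R-c)a$, $a\in\mf k$. After shrinking, these
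span a parallel subbundle over $U$, which is $\hol^c(U)$. By~\eqref{eq:Rol},
$\hat R-c$ has values in $E'$ too, and the same argument applies to $\hat U$.
\end{proof}

The rest of this section is devoted to the following alternative.

\begin{proposition}\label{pr:alt}
After shrinking $O$, one of the following holds.
\begin{itemize}
\item[(a)] There are $c\in\R$ and a proper subbundle of $P\times\mf p$ which
contains $\Sigma$, $\hol^c(U)$ and $\hol^c(\hat U)$.
\item[(b)] There is a matched bundle $\mf b$ of reducible Berger algebras which
contains the image of $\wRol$ and annihilates every matched tensor.
\end{itemize}
\end{proposition}

\subsection{Non-Trivial Common Factor}

\begin{proof}[Proof of Proposition~\ref{pr:alt} when $E\neq\mf p$]
Let $\mf b$ be the Berger algebra of $\mf e=E\cap\mf k$. Shrink $O$ so that
$\mf e$, $\mc K(\mf e)$, $\mf b$ and the space of symmetric endomorphisms
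commuting with $\mf b$ have constant ranks. Then $\mf e$ and $\mf b$ are
matched, and $\mf b$ is everywhere reducible or everywhere irreducible. In the
first case (b) holds, by~\eqref{eq:Rol} and Lemma~\ref{le:matched}(ii).

Suppose that $\mf b$ is irreducible. Lemma~\ref{le:matched}(iii), applied to
sections of $\mf e$, shows that $\pr_VE\supset\mf eV=V$. Hence
\[
E=\mf e\oplus\{v+\xi_v\ |\ v\in V\}
\]
for a unique $\xi\colon V\to\mf e^\perp$. The tensor $\xi$ is matched, hence
$\mf e$-invariant. Its norm is constant, because $\mc E$ and the fields
$a^\Delta$, $a\in\mf k$, span $TP$. We claim that $E$ is closed under
$[\cdot,\cdot]_c$ for a constant $c$. If $\xi=0$, we take $c=0$.

If $\xi\neq0$, then by Lemma~\ref{le:cubic} it is an invariant $3$-form of
$\mf b=\mf{su}(3)$ or $\mf b=\mf g_2$. The annihilator of such a form is
$\mf b$, so $\mf e=\mf b$. The transitive actions of $G_2$ on $S^6$ and of
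$\mathrm{Spin}(7)$ on $S^7$ give subalgebras of $(\mf p,[\cdot,\cdot]_1)$ of the
same shape, with a non-zero invariant $3$-form $\xi^0$ in place of $\xi$. Now
$\xi$ is $\mathrm O(n)$-conjugate to $t\xi^0$, where $t=|\xi|/|\xi^0|$, and
$v+a\mapsto t^{-1}v+a$ is an isomorphism from $[\cdot,\cdot]_1$ to
$[\cdot,\cdot]_{t^2}$. So the claim holds with $c=t^2$.

Thus $E$ is closed under both $[\cdot,\cdot]_R$ and $[\cdot,\cdot]_c$.
Subtracting the two brackets of $v+\xi_v$ and $v'+\xi_{v'}$, we get
$(R-c)(v\wedge v')\in E$. Lemma~\ref{le:holcrit} gives (a).
\end{proof}

\subsection{Trivial Common Factor}

In this subsection we assume that $E=\mf p$, that is, $\mc E=TP$. Put
$\nu=\dim\mf p$. After shrinking, the derivatives of order at most $\nu$ of the
sections of $\Sigma^\perp$ along the fibers of $\pi$ span a subbundle which is
constant on these fibers. Its orthogonal complement is a distribution $C$ on
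$\mc F|_U$, with $C_u\subset\Sigma_p$.

A local vector field $Y$ on $\mc F|_U$ is tangent to $C$ if and only if $(Y,0)$
is tangent to $P$. Indeed, the relations $\langle\lambda,Y\circ\pi\rangle=0$,
for sections $\lambda$ of $\Sigma^\perp$, can be differentiated along the
fibers. Consequently, $C$ is involutive and is preserved by the fields $w^*$. We
define $\hat C$ on $\hat{\mc F}|_{\hat U}$ in the same way.

Let $\mf L$ be the Lie algebra generated by the $w^\Delta$. Its elements are
pairs $(Y,\hat Y)$ of vector fields on $\mc F|_U$ and $\hat{\mc F}|_{\hat U}$,
and they are tangent to $P$.

\begin{lemma}\label{le:finite}
Let $(Y,\hat Y)\in\mf L$. If $Y$ is tangent to $C$ on a non-empty open set, or
$\hat Y$ is tangent to $\hat C$ on a non-empty open set, then both are tangent
everywhere. Such pairs form an ideal of finite codimension in $\mf L$.
\end{lemma}

\begin{proof}
For a section $\lambda$ of $\Sigma^\perp$ we have
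$\langle\lambda,Y\circ\pi\rangle=\langle\lambda,\hat Y\circ\hat\pi\rangle$. If
$D$ is a product of at most $\nu$ vector fields tangent to the fibers of $\pi$,
it follows that
\[
\langle D\lambda,Y\circ\pi\rangle=D\langle\lambda,\hat Y\circ\hat\pi\rangle .
\]
The $D\lambda$ span $C^\perp$, and the right-hand side depends only on $\hat Y$
modulo $\hat C$. Let $(u,\hat u)\in P$. Since $\pi$ is a submersion, if
$\hat Y\bmod\hat C$ vanishes to order $m+\nu$ at $\hat u$, then $Y\bmod C$
vanishes to order $m$ at $u$. The same holds with the roles exchanged.

Let $o(p)\in\{0,1,\dots,\infty\}$ be the smaller of these two orders of
vanishing at $p=(u,\hat u)$. By the above, if one of them is infinite then so is
$o(p)$, and $o(p')\geq o(p)-\nu$ whenever $p$ and $p'$ lie on a common fiber of
$\pi$ or of $\hat\pi$. The vector fields tangent to these fibers are bracket
generating on the connected manifold $P$. By the Chow--Rashevskii theorem, if
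$o$ is infinite at one point, it is infinite everywhere. This proves the first
assertion.

Fix $p_0\in P$. If $o(p_0)>\nu\dim P$, then Krener's theorem shows that $o\geq1$
on a non-empty open set, so the first assertion applies. The inequality
$o(p_0)>\nu\dim P$ consists of finitely many linear conditions, whence the
finite codimension. The pairs in question form an ideal because $\mf L$
preserves $C$ and $\hat C$.
\end{proof}

We denote by $\mf l$ the quotient of $\mf L$ by this ideal. To analyze it we
need an algebraic fact, which is related to Mostow's results on homogeneous
spaces of finite volume~\cite{Mostow}.

\begin{lemma}\label{le:lie}
Let $\mf u=\mf k_0+\mf h$ be a finite dimensional real Lie algebra with radical
$\mf r$. Assume that $\mf k_0$ is a compact semisimple subalgebra, and that
$\mf h$ is a subalgebra which contains no non-zero ideal of $\mf u$ and acts on
$\mf u/\mf h$ by traceless maps. Let $\mf s\supset\mf k_0$ be a Levi factor, and
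put $\mf s'=\mf s\cap(\mf h+\mf r)$. Then $\mf s$ is compact,
$[\mf s',\mf s']\subset\mf h$, and $\mf s'$ acts faithfully on $\mf s/\mf s'$.
\end{lemma}

\begin{proof}
Let $G$ be the adjoint group of $\mf u$, and $K_0$ the compact subgroup
generated by $\mf k_0$. Let $\omega\in\bigwedge\mf u^*$ generate the top
exterior power of the annihilator of $\mf h$. By hypothesis
$\mf h\cdot\omega=0$, so $K_0\omega$ is open in $G\omega$. As it is compact,
$G\omega=K_0\omega$. In particular, every $G$-conjugate of $\mf h$ is a
$K_0$-conjugate. A $K_0$-invariant subspace of $\mf h$ therefore lies in the
ideal $\bigcap_{\phi\in G}\phi\mf h$, and so
\begin{equation}\label{eq:noinv}
\mf h\text{ contains no non-zero $K_0$-invariant subspace.}
\end{equation}

The group $G$ acts on the span of the compact set $G\omega$ as a bounded group.
Hence a non-compact simple ideal $\mf s_0$ of $\mf s$ would annihilate $\omega$,
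and so lie in the normalizer $\mf n$ of $\mf h$. But $\mf n/\mf h$ is a quotient
of $\mf n\cap\mf k_0$, hence compact. This forces $\mf s_0\subset\mf h$,
contradicting~\eqref{eq:noinv}. Thus $\mf s$ is compact.

The algebra $\mf s'$ is the projection of $\mf h$ along $\mf r$, so a Levi
factor $\mf q$ of $\mf h$ is isomorphic to $[\mf s',\mf s']$. By Malcev's
theorem, $\phi\mf q\subset\mf s$ for some $\phi\in G$. Composing $\phi$ with an
element of $K_0$, we may assume that it fixes $\omega$, and hence preserves
$\mf h$. Then $\phi\mf q\subset\mf s\cap\mf h\subset\mf s'$, and comparing
dimensions gives $[\mf s',\mf s']=\phi\mf q\subset\mf h$.

Finally, since $\mf s$ is compact, the kernel of the action of $\mf s'$ on
$\mf s/\mf s'$ is an ideal of $\mf s$. It is semisimple, so it lies in
$[\mf s',\mf s']\subset\mf h$, and it vanishes by~\eqref{eq:noinv}.
\end{proof}

For $a\in\mf k$, put $Y_a=(Ra,\hat Ra)$. These fields belong to $\mf L$, since
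$Y_{v\wedge v'}=-[v^\Delta,v'^\Delta]$, and~\eqref{eq:bracket} gives
\begin{equation}\label{eq:equiv}
[b^\Delta,Y_a]=Y_{[b,a]},\qquad a,b\in\mf k.
\end{equation}
Let $\mf u\subset\mf l$ be the subalgebra generated by the $a^\Delta$ and the
$Y_a$, for $a\in\mf k$. Their first components are tangent to each fiber
$\mc F|_x$, $x\in U$, and preserve its foliation by the spaces
$\mf c_u=C_u\cap\mf k$. The elements of $\mf u$ which are tangent to this
foliation along $\mc F|_x$ form an ideal. We write $\mf u_x$ for the quotient
and $\mf r_x$ for the radical of $\mf u_x$.

We call an endomorphism $\gamma$ of $\mf k$ \emph{invariant} if it commutes with
$\mathrm{ad}\,\mf k$. It is then a scalar if $n\neq4$, and of the form $c+c'*$
if $n=4$, where $*$ is the Hodge operator. In all cases it is symmetric.

\begin{lemma}\label{le:fiber}
Let $x\in U$ and $u\in\mc F|_x$.
\begin{itemize}
\item[(i)] There is an invariant $\gamma$ such that
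$Y_a-(\gamma a)^\Delta\in\mf r_x$ for all $a\in\mf k$.
\item[(ii)] For every such $\gamma$, the space $(R_u-\gamma)(\mf c_u^\perp)$ is
an abelian subalgebra of $\mf k$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R=R_u$ and $\mf c=\mf c_u$. Orthogonal complements are taken in $\mf k$.
The algebra $\mf u_x$ acts on the local leaf space $\mc Z$ of the foliation of
$\mc F|_x$ near $u$. Let $\mf h$ be its isotropy algebra at the leaf of $u$, and
let $\mf k_0$ be the image of $\mf k$. Then $\mf u_x=\mf k_0+\mf h$, the space
$\mf c$ is a subalgebra, and $\mf u_x/\mf h=\mf k/\mf c$. An ideal of $\mf u_x$
is $\SO(n)$-invariant. So if it lies in $\mf h$, it is tangent to the foliation
on the whole fiber, and it is zero.

The element $H_a=Y_a-(Ra)^\Delta$ belongs to $\mf h$. By~\eqref{eq:equiv}, it
acts on $\mf k/\mf c$ by
\begin{equation}\label{eq:Ha}
b\mapsto[b,Ra]-R[b,a]=(b\cdot R)a .
\end{equation}
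In particular, for $b\in\mf c$ the symmetric map $b\cdot R$ has values in
$\mf c$, and so it vanishes on $\mf c^\perp$.

We claim that~\eqref{eq:Ha} is traceless. Its trace is
$\langle a,\sum[b,Rb]\rangle$, where $b$ runs over an orthonormal basis of
$\mf c^\perp$. The same sum over a basis of $\mf k$ vanishes, as one sees with
an eigenbasis of $R$. For $b\in\mf c$, the vector $[b,Rb]=(b\cdot R)b$ lies in
$\mf c$, so it equals $[b,\pr_{\mf c}Rb]$. With an eigenbasis of
$\pr_{\mf c}R|_{\mf c}$, the sum over a basis of $\mf c$ is seen to vanish too.
This proves the claim.

The bi-invariant metric of the fiber gives $\mc Z$ a $\mf k$-invariant volume
form. The claim, which holds at every frame over $x$, says that the $Y_a$ are
divergence free. Hence so are all the elements of $\mf u_x$. Thus $\mf h$ acts
by traceless maps, and Lemma~\ref{le:lie} applies. Put
\[
\mf f=\{a\in\mf k\ |\ a^\Delta\in\mf h+\mf r_x\}.
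\]
This is a subalgebra with $[\mf f,\mf f]\subset\mf c\subset\mf f$, and
$\mf k/\mf f=\mf s/\mf s'$.

(i) As $\mf s$ is compact, $\mf k/\mf f$ has an inner product for which all the
maps induced by~\eqref{eq:Ha} are skew-symmetric. Use it to identify
$\mf k/\mf f$ with its dual $\mf f^\perp$. The trilinear form
\[
(b,a,a')\mapsto\langle(b\cdot R)a,a'\rangle,\qquad
b\in\mf k/\mf f,\quad a,a'\in\mf f^\perp,
\]
is then skew-symmetric in $(b,a')$ and symmetric in $(a,a')$, so it vanishes.
Since $\mf s'$ acts faithfully, $H_a\in\mf r_x$ for all $a\in\mf f^\perp$.

By~\eqref{eq:equiv}, the set $\mf k'=\{a\ |\ Y_a\in\mf k_0+\mf r_x\}$ is an
ideal of $\mf k$, and we have just seen that it contains $\mf f^\perp$. The
complementary ideal $\mf k''$ lies in $\mf f$. It is semisimple, so it lies in
$\mf c$, and being $\SO(n)$-invariant it maps to zero in $\mf u_x$.
By~\eqref{eq:equiv} again, $Y_a=0$ in $\mf u_x$ for
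$a\in[\mf k'',\mf k'']=\mf k''$. Hence $\mf k''=0$. Thus
$a\mapsto Y_a\bmod\mf r_x$ is an equivariant map from $\mf k$ to its quotient
$\mf k_0$, and it lifts to an invariant $\gamma$.

(ii) Since $H_a\in\mf h$, the symmetric map $R-\gamma$ has values in $\mf f$. It
therefore vanishes on $\mf f^\perp$, and it is enough to consider
$a\in\mf f\cap\mf c^\perp$. Such an $a$ is orthogonal to $[\mf f,\mf f]$, hence
central in $\mf f$. For $b\in[\mf f,\mf f]\subset\mf c$ we have
$(b\cdot R)a=0$, so
\[
[b,(R-\gamma)a]=(R-\gamma)[b,a]=0.
\]
Hence $(R-\gamma)a$ lies in the center of $\mf f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:alt} when $E=\mf p$]
By Lemma~\ref{le:finite}, a non-zero element of $\mf u$ has non-zero image in
$\mf u_x$ for all $x$ in a dense open subset of $U$. So we can choose $x$ such
that no simple ideal of a given Levi factor of $\mf u$ maps to zero in
$\mf u_x$. The kernel of $\mf u\to\mf u_x$ is then solvable, and
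Lemma~\ref{le:fiber}(i) gives an invariant $\gamma$ such that all the
$Y_a-(\gamma a)^\Delta$ lie in the radical of $\mf u$. With this single
$\gamma$, Lemma~\ref{le:fiber}(ii) applies at every point of $U$ and, by
symmetry, at every point of $\hat U$.

Let $\mf w_p$ be the orthogonal complement of $\Sigma_p\cap\mf k$ in $\mf k$. It
is orthogonal to $\mf c_u$ and to $\hat{\mf c}_{\hat u}$, and $\wRol$ vanishes
on it by~\eqref{eq:Rol}. Put
\[
\mf t_p=(R_u-\gamma)\mf w_p=(\hat R_{\hat u}-\gamma)\mf w_p ,
\]
and let $\mf z_p$ be the centralizer of $\mf t_p$ in $\mf k$. After shrinking,
these spaces depend smoothly on $p$. When $p$ moves in a fiber of $\pi$,
Lemma~\ref{le:fiber}(ii) shows that $\mf t_p$ stays in a fixed Cartan
subalgebra. Then $\mf z_p$ is determined by the set of roots which vanish on
$\mf t_p$. So it takes finitely many values and is locally constant on that
fiber. The same holds for $\hat\pi$. Since $\mc E=TP$, the space $\mf z_p$ does
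not depend on $p$. By equivariance it is an ideal of $\mf k$, and it contains a
Cartan subalgebra. As $\mf k$ is semisimple, $\mf z_p=\mf k$ and $\mf t_p=0$.

It follows that $R-\gamma$ has values in $\Sigma$. By the characterization of
$C$ and Lemma~\ref{le:finite}, this means that $Y_a=(\gamma a)^\Delta$ in
$\mf l$. It remains to replace $\gamma$ by a scalar when $n=4$ and
$\gamma=c+c'*$ with $c'\neq0$. The Jacobi identity for
$v^\Delta,v'^\Delta,v''^\Delta$ then reduces to
$\big(*(v\wedge v'\wedge v'')\big)^\Delta=0$ in $\mf l$. So all the $v^\Delta$,
and hence all the $Y_a$, vanish in $\mf l$, and we may take $\gamma=0$. In every
case $R-c$ has values in $\Sigma$ for a constant $c$, and
Lemma~\ref{le:holcrit} gives (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Warped Bundle Structure}\label{sec:warp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section identifies the geometry in the second case of the alternative.

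\begin{proposition}\label{pr:struct}
In case \textup{(b)} of Proposition~\ref{pr:alt}, after shrinking, every state
of $O$ is a twin state.
\end{proposition}

The proof is divided into three lemmas, which we state on $M$ and which hold
equally on $\hM$. Decompose $V=V_0\oplus\dots\oplus V_k$ and
$\mf b=\bigoplus\mf b_i$ as in Theorem~\ref{th:berger}. Reducibility means that
$V_0\neq0$ or $k\geq2$. The spaces $V_1,\dots,V_k$ are pairwise non-isomorphic
irreducible modules, so they are the eigenspaces of a generic symmetric
endomorphism of $V_0^\perp$ commuting with $\mf b$. After shrinking, they are
therefore smooth. They are matched, because $\mf b$ determines them up to order.
The commutant of $\mf b_i$ in $\mathrm{End}(V_i)$ is isomorphic to $\R$,
$\mathbb C$ or $\mathbb H$. It equals $\R\,\mathrm{id}\oplus\mc I_i$, where
$\mc I_i\subset\so(V_i)$ has dimension $0$, $1$ or $3$. Shrinking again, all
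these objects are matched bundles defined over $U$ and over $\hat U$.

Every tensor built from them by covariant differentiation and algebraic
operations is matched, hence $\mf b$-invariant. Since $\mf b_i$ fixes no
non-zero vector of $V_i$ and acts trivially on the other summands, we have the
following rule.
\begin{itemize}
\item[($*$)] The component of a matched tensor in
$V_{i_1}\otimes\dots\otimes V_{i_r}$ vanishes if some index $i\geq1$ occurs
exactly once.
\end{itemize}
Let $\Pi_j$ be the projection onto $V_j$, and put
$\bar\nabla=\sum_j\Pi_j\circ\nabla\circ\Pi_j$. Applying ($*$) to the tensors
$\nabla\Pi_j$, we see that $\nabla_X=\bar\nabla_X$ for $X\in V_0$. For
$X\in V_i$ with $i\geq1$, the only non-zero parts of $\nabla_X-\bar\nabla_X$ map
$V_0$ to $V_i$ and $V_i$ to $V_0$. They are described by the matched tensor
\[
B_i(W)X:=\Pi_i\nabla_XW,\qquad X\in V_i,\quad W\in\Gamma(V_0).
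\]
By invariance, $B_i(W)$ commutes with $\mf b_i$. Hence
\[
B_i(W)=\theta_i(W)\,\mathrm{id}+B_i'(W),\qquad B_i'(W)\in\mc I_i .
\]
We extend $B_i$ and $\theta_i$ by zero for $W\in V_0^\perp$. Now fix
$q_0=(x_0,\hat x_0;A_0)\in O$. All that follows takes place in a small
neighborhood of $x_0$.

\begin{lemma}\label{le:subm}
There is a submersion onto a Riemannian product $N=\prod_{i=1}^k(N_i,h_i)$ whose
fibers are connected, totally geodesic and tangent to $V_0$. It maps $V_i$ onto
$TN_i$, and $g|_{V_i}=f_i^2h_i$, where $\diff\log f_i=\theta_i$ and
$f_i(x_0)=1$.
\end{lemma}

\begin{proof}
By the description of $\nabla-\bar\nabla$, the distributions $V_0$ and
$V_i^\perp$, $i\geq1$, are integrable with totally geodesic leaves. Let $N_i$ be
the local leaf space of $V_i^\perp$. For a vector field $X$ on $N_i$, let
$\wt X$ be its lift to $V_i$. If $Z$ is a section of $V_i^\perp$, then so is
$[Z,\wt X]$, and therefore
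\begin{equation}\label{eq:lift}
\nabla_Z\wt X=B_i(Z)\wt X,\qquad
Z\big(g(\wt X,\wt Y)\big)=2\theta_i(Z)\,g(\wt X,\wt Y).
\end{equation}
So it suffices to prove that $\theta_i$ is closed.

By~\eqref{eq:lift}, $\diff\theta_i$ vanishes on $V_i^\perp\times V_i^\perp$. By
($*$), it vanishes on $V_i\times V_i^\perp$. Being closed, it is thus the
pull-back of a $2$-form on $N_i$. Hence the function $\psi=|\diff\theta_i|^2$
satisfies $\diff\psi=-4\psi\theta_i$ on $V_i^\perp$, again by~\eqref{eq:lift}.
Both sides of this equation vanish on $V_i$, by ($*$). On the open set where
$\psi\neq0$ we get $\theta_i=-\frac14\diff\log\psi$, so that $\diff\theta_i=0$
there. This set is therefore empty.
\end{proof}

Let $\wt X$ now denote the horizontal lift of any vector field $X$ on $N$. The
functions $f_i$ are constant in the horizontal directions, so the Koszul formula
and~\eqref{eq:lift} give
\[
\bar\nabla_{\wt X}\wt Y=\wt{\nabla_XY},\qquad
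\bar\nabla_{\wt X}W=[\wt X,W],\quad W\in\Gamma(V_0).
\]
Define $\Theta(X\wedge Y)=\Pi_0[\wt X,\wt Y]$. For $W\in V_0$,
\begin{equation}\label{eq:Theta}
g(\Theta(X\wedge Y),W)=-2\sum_ig\big(B_i'(W)\Pi_i\wt X,\Pi_i\wt Y\big).
\end{equation}
Thus $\Theta=\sum_i\Theta_i$, where $\Theta_i$ is defined on
$\bigwedge^2TN_i$. As a tensor on $M$, $\Theta$ is matched. Since the fibers are
totally geodesic, the flows of horizontal lifts preserve their metrics. Hence,
for $\beta\in\bigwedge^2T|_zN$, the field $\Theta(\beta)$ is a Killing field of
the fiber over $z$, and it annihilates the $f_i$.

\begin{lemma}\label{le:parallel}
For a vector field $X$ and bivector fields $\alpha,\beta$ on $N$,
\begin{equation}\label{eq:parallel}
[\wt X,\Theta(\beta)]=\Theta(\nabla_X\beta),\qquad
[\Theta(\alpha),\Theta(\beta)]=\Theta([R^N\alpha,\beta]).
\end{equation}
\end{lemma}

\begin{proof}
The first identity says that $\bar\nabla_{\wt X}\Theta=0$. By ($*$), we only
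need to consider $g((\bar\nabla_{\wt X}\Theta)(\wt Y\wedge\wt Z),W)$ for
$\wt X,\wt Y,\wt Z$ in the same $V_i$. For fixed $W\in V_0$, this is a
$\mf b_i$-invariant tensor, so it is a $3$-form by Lemma~\ref{le:cubic}. Its
cyclic sum vanishes, by the vertical part of the Jacobi identity for
$\wt X,\wt Y,\wt Z$. Hence it is zero. The second identity follows by applying
the first one twice, since $\Theta(X\wedge Y)=[\wt X,\wt Y]-\wt{[X,Y]}$.
\end{proof}

\begin{lemma}\label{le:blocks}
Each $N_i$ is locally a block, and there is a homomorphism $\rho$ from $\mf a$
to the vertical vector fields such that
\begin{equation}\label{eq:rho}
\Theta(X\wedge Y)=\rho(\Omega(X,Y)),\qquad
[\wt X,\rho(\epsilon)]=\rho([\eta(X),\epsilon]),\quad\epsilon\in\mf a.
\end{equation}
Each $\rho(\epsilon)$ is a Killing field on every fiber and annihilates the
$f_j$.
\end{lemma}

\begin{proof}
We first show that $\mc I_i$ descends to $N_i$. Let $Z\in V_i^\perp$. The
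derivative along $Z$ of the projection onto $\mc I_i$ commutes with $\mf b_i$.
It also exchanges $\mc I_i$ with its complement in $\so(V_i)$, which contains no
non-zero invariant element. So this derivative vanishes, and $\nabla_Z$
preserves $\mc I_i$. By~\eqref{eq:lift}, the Lie derivative along $Z$ acts on
the endomorphisms of $V_i\cong TM/V_i^\perp$ as $\nabla_Z-[B_i(Z),\cdot]$. It
therefore preserves $\mc I_i$ too, as required.

For $z\in N$, let $\mc J_i\subset\bigwedge^2T|_{z_i}N_i$ be the orthogonal
complement of the space of those $\beta$ for which the Killing field
$\Theta_i(\beta)$ vanishes on the fiber over $z$. By~\eqref{eq:Theta},
$\mc J_i\subset\mc I_i$. A Killing field on a connected manifold is determined
by its germ at a point, so~\eqref{eq:parallel} shows that $\mc J_i$ is invariant
under parallel transport in $N$. It is thus a parallel subbundle over $N_i$.

If $\mc J_i=0$, we set $d_i=0$. If $\mc J_i$ has rank one, it is locally spanned
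by a parallel complex structure $J_1$, and we set $d_i=1$. Otherwise
$\mc I_i=\mc J_i+[\mc J_i,\mc J_i]$ is parallel of rank three, and we set
$d_i=3$.

In the last case, there is a unique map $r\colon\bigwedge^2TN_i\to\mc I_i$ with
$[R^N\alpha,\beta]=[r\alpha,\beta]$ for all $\beta\in\mc I_i$. If
$\beta\in\mc J_i$, this bracket lies in $\mc J_i$, on which $\Theta_i$ is
injective. Moreover, no non-zero element of $\mc I_i$ commutes with $\mc J_i$.
So the second identity in~\eqref{eq:parallel} shows that $r$ vanishes on
$\mc J_i^\perp$, and that $\langle[r\alpha,\beta],\beta'\rangle$ is a $3$-form
on $\mc J_i$. Hence $r=\sigma\,\pr_{\mc I_i}$ for a function $\sigma$, which is
zero if $\mc J_i$ has rank two, and
\begin{equation}\label{eq:sigma}
[\Theta(\alpha),\Theta(\beta)]=\sigma\,\Theta([\alpha,\beta]),
\qquad\alpha,\beta\in\mc I_i .
\end{equation}
Differentiating this with~\eqref{eq:parallel} shows that $\sigma$ is constant.
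Choose a local frame $J_1$, $J_2$, $J_3=J_1J_2$ of $\mc I_i$ consisting of
complex structures. If $\sigma=0$, then $\mc I_i$ is flat and we take this frame
parallel.

With $\kappa=-2/\dim N_i$, the projection of $X\wedge Y$ onto the span of the
$J_\mu$ is $\kappa\sum_\mu h_i(J_\mu X,Y)J_\mu$. Put
$\rho(\epsilon_\mu)=\kappa\,\Theta(J_\mu)$, and put $s=2\kappa\sigma$ if
$d_i=3$. The first identity in~\eqref{eq:rho} then holds. By~\eqref{eq:sigma},
$\rho$ is a homomorphism on each $\mf a_i$. The images of different $\mf a_i$
commute by~\eqref{eq:parallel}, because $N$ is a Riemannian product.

If $s=0$, the $J_\mu$ are parallel, and we let $\eta_i$ be any primitive of
$\Omega_i$. If $s\neq0$, write
$\nabla J_1=\omega_3\otimes J_2-\omega_2\otimes J_3$, and similarly for the
cyclic permutations. The equality $r=\sigma\,\pr_{\mc I_i}$ reads
$\diff\omega_1+\omega_2\wedge\omega_3=s\,h_i(J_1\cdot,\cdot)$, and we put
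$\eta_i=s^{-1}\sum_\mu\omega_\mu\epsilon_\mu$. In both cases~\eqref{eq:block}
holds, and the second identity in~\eqref{eq:rho} is the first one
in~\eqref{eq:parallel} for $\beta=J_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:struct}]
Put $X^\circ=\wt X-\rho(\eta(X))$. From~\eqref{eq:rho} and~\eqref{eq:block} we
obtain $[X^\circ,\rho(\epsilon)]=0$ and
\[
[X^\circ,Y^\circ]-[X,Y]^\circ
=\rho\big(\Omega(X,Y)-\diff\eta(X,Y)-[\eta(X),\eta(Y)]\big)=0.
\]
So the $X^\circ$ define a flat connection which preserves the metrics of the
fibers, the functions $f_i$ and $\rho$. It identifies a neighborhood of $x_0$
with $N\times F$, where $F$ is a neighborhood of $x_0$ in its fiber. Under this
identification $\wt X=X+\rho(\eta(X))$, so the neighborhood is a warped bundle.
In the same way, a neighborhood of $\hat x_0$ is a warped bundle
$\hat N\times\hat F$. It remains to compare the fiber data.

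The symmetric map $\wRol$ has values in $\mf b$, so it vanishes on
$\bigwedge^2V_0$. By~\eqref{eq:bracket}, the difference between
$[\LRD(W),\LRD(W')]$ and $\LRD([W,W'])$ is the vertical vector determined by
$\wRol(W\wedge W')$. Hence the distribution $\LRD(V_0)$ on $O$ is integrable.
Its leaf through $q_0$ is locally a graph $y\mapsto(y,\iota(y);A_y)$ over $F$,
where $A_y$ is parallel and $\iota_*=A_y|_{V_0}$. Thus $\iota$ is a local
isometry from $F$ to $\hat F$. Since $\theta_i$ is matched,
$\hat f_i\circ\iota=f_i$.

Let $A_i\colon T|_{z_i}N_i\to T|_{\hat z_i}\hat N_i$ be the isometry induced by
$A_0$, where $z$ and $\hat z$ are the base points. Along $\hat F$, the fields
$A_y\wt X$ and $\wt{A_iX}$ both satisfy the first equation in~\eqref{eq:lift},
because $B_i$ is matched. They agree at $\hat x_0$, so they are equal. Since
$\Theta$ is matched, we get
\[
\iota_*\Theta_i(X\wedge Y)=\hat\Theta_i(A_iX\wedge A_iY),
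\qquad X,Y\in T|_{z_i}N_i .
\]
Therefore $A_i$ carries $\mc J_i$ to $\hat{\mc J}_i$, and the constants $\sigma$
agree by~\eqref{eq:sigma}. So $N_i$ and $\hat N_i$ have the same type. We may
choose the frame on $\hat N_i$ so that $\hat J_\mu=A_iJ_\mu A_i^{-1}$ at
$\hat z_i$. Then $A_i^*\hat\Omega_i=\Omega_i$ and $\iota_*\rho=\hat\rho$. The
fiber data coincide, and they are proper because $\mf b$ is reducible. Hence
$q_0$ is a twin state.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Controllability Results}\label{sec:contr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Every non-empty open subset of the given submanifold contains a smaller one
on which (a) or (b) of Proposition~\ref{pr:alt} holds. In case (a), all its
states have small holonomy. In case (b), Proposition~\ref{pr:struct} gives a
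non-empty open set of twin states.

(ii) Necessity is given by Propositions~\ref{pr:hol} and~\ref{pr:twin}. Suppose
that there is no obstructed state, so that by (i) every invariant submanifold is
open. Fix $q\in Q$ and $\varepsilon>0$. Consider all the maps
\[
(t_1,\dots,t_m)\mapsto e^{t_m\LRD(X_m)}\circ\dots\circ e^{t_1\LRD(X_1)}(q),
\qquad\sum_j|t_j|<\varepsilon,
\]
where $m$ is arbitrary and the $X_j$ are taken from a local orthonormal frame.
Choose one of these maps, and a point, where the rank is the largest possible.
The image of a small neighborhood of that point is a submanifold. It is
invariant, since otherwise one more flow would increase the rank. So it is open.
Running the chosen flows backwards, we reach a neighborhood of $q$ with curves
of length less than $2\varepsilon$. This proves local controllability. All the
orbits are then open, and $Q$ is connected, so there is only one.

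(iii) If an analytic model is completely controllable, then $\RDist$ is bracket
generating by Nagano's theorem. It is then locally controllable at every state
by the Chow--Rashevskii theorem. The claim now follows from (ii).
\end{proof}

\subsection{Rolling Against a Symmetric Space}

Let $\hol(M)$ and $\hol(\hM)$ be the Riemannian holonomy algebras, regarded as
subalgebras of $\so(n)$ by means of oriented orthonormal frames. Restricted
holonomy groups are compact. Hence the sum of the two algebras is $\so(n)$ if
and only if the product of the two groups is $\SO(n)$, and this condition does
not depend on the frames.

\begin{theorem}\label{th:symm}
Let $\hM$ be a complete, locally symmetric and locally irreducible manifold of
non-constant curvature, and let $M$ be any smooth Riemannian manifold of the
same dimension. Then the rolling model is completely controllable if and only if
$\hol(M)+\hol(\hM)=\so(n)$.
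\end{theorem}

\begin{proof}
Necessity holds for any pair and was observed in~\cite{CK0}. Indeed, the states
over $(x,\hat x)$ in the orbit of $(x,\hat x;A)$ lie in the double coset of $A$
under the two holonomy groups.

Conversely, assume that the condition holds and that some orbit is not open. The
algebra $\hat{\mf h}=\hol(\hM)$ is both the image of $\hat R$ and its
annihilator in $\mf k$, and $\hat{\mf h}\neq\mf k$. The map
$q\mapsto A^*\hat R$ sends $Q$ onto a bundle $\mc B$ over $M$ whose fibers are
$\SO(n)$-orbits of curvature tensors. It takes rolling curves to parallel
curves. Since $\hM$ is complete, every curve in $M$ lifts to a rolling curve. By
hypothesis, the holonomy group of $M$ is transitive on the fibers of $\mc B$. So
the orbit maps onto $\mc B$. By Sard's theorem, this map is a submersion on a
non-empty open subset $O$ of the orbit, which means that
\begin{equation}\label{eq:full}
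\Sigma+V+\hat{\mf h}=\mf p .
\end{equation}
We apply Proposition~\ref{pr:alt} to $O$.

In case (a), the image $\mf m$ of $\hat R-c$ is a non-zero parallel subbundle of
$\so(T\hM)$. Applying $\nabla^c$ to its sections shows that $\hol^c(\hat U)$
contains $\mf mV$, which equals $V$ by irreducibility. Applying $\nabla^c$ to
sections of $V$ shows that it contains $c\,\mf k$, and hence the image
$\hat{\mf h}$ of $\hat R$. By~\eqref{eq:full}, the subbundle in (a) cannot be
proper.

In case (b), we have $V_0\neq0$, since otherwise the $V_i$ would be parallel.
Let $\Pi$ be the projection of $\mf k$ onto $\mf b^\perp$. After shrinking, the
common kernel of the $\nabla^j\Pi$, $j\geq0$, is a parallel subbundle $\mf n$ of
$\mf b$, cut out by finitely many of them. The parallel subbundle $\mf nV$ of
$T\hat U$ is orthogonal to $V_0$, so $\mf n=0$. Now
$\Pi\circ\hat R=\Pi\circ R$ is matched, and so are its derivatives
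$(\nabla^j\Pi)\circ\hat R$. As $\mf n=0$, it follows that $\hat R$ is matched.
Differentiating it along $(0,w)$, for $w\in\Sigma$, gives
$\Sigma\subset V\oplus\hat{\mf h}$. This contradicts~\eqref{eq:full}.
\end{proof}

\subsection{Generic Metrics}

We call the curvature of $M$ \emph{generic at $x$} if the Ricci tensor has
simple eigenvalues at $x$ and, when $n\geq4$, its orthonormal eigenvectors
satisfy $g(R(e_i,e_j)e_j,e_l)\neq0$ for all distinct $i,j,l$. These numbers are
components of the Weyl tensor, so the condition defines a dense open set of
curvature tensors. Using a countable dense subset of $M$, one sees that the
metrics whose curvature is generic on a dense set are residual in the $C^\infty$
topology.

\begin{lemma}\label{le:generic}
Let $R=R_0+R_1$, where $R_0$ is invariant under a Berger algebra $\mf b$ with
$0\neq\mf b\neq\mf k$, and $R_1\in\mc K(\mf b)$. Then $R$ is not generic.
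\end{lemma}

\begin{proof}
If $\mf b$ is irreducible, Theorem~\ref{th:berger} shows that the Ricci tensor
is scalar or commutes with a complex structure. Otherwise $2\leq\dim V_1<n$, and
the Ricci tensors of $R_0$ and $R_1$ preserve $V_1$. If $n=3$, both are scalar
on the plane $V_1$. If $n\geq4$ and the eigenvalues are simple, choose
eigenvectors $e_i,e_j\in V_1$ and $e_l\in V_1^\perp$. Then
$\langle R_1(e_i,e_j)e_j,e_l\rangle=0$. The tensor
$\langle R_0(\cdot,\cdot)\cdot,e_l\rangle$ on $V_1$ is $\mf b_1$-invariant,
hence alternating by Lemma~\ref{le:cubic}. So
$\langle R_0(e_i,e_j)e_j,e_l\rangle=0$ as well.
\end{proof}

We can now extend the theorem of Agrachev and Sachkov to all dimensions. Nothing
is assumed about the curvature of $\hM$.

\begin{theorem}\label{th:generic}
Let $M$ be complete, with generic curvature on a dense set, and let $\hM$ be any
complete manifold of the same dimension. Then every orbit is open or has
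dimension $n$. The rolling model is completely controllable if and only if there
is no orientation preserving isometry between the universal coverings of $M$ and
$\hM$.
\end{theorem}

\begin{proof}
We show that $\wRol$ vanishes on every non-open orbit. If it does not, apply
Proposition~\ref{pr:alt} to an open subset of the orbit on which $\wRol\neq0$.

In case (a), the bundle $\hol^c(U)$ is proper. It cannot contain $\mf k$
everywhere, since being parallel it would then contain $V$. So, on a non-empty
open subset of $U$, the tensor $R-c$ has values in the proper subalgebra
$\hol^c(U)\cap\mf k$. At each point of this set, either $R=c$ or
Lemma~\ref{le:generic} applies.

In case (b), we have $0\neq\mf b\neq\mf k$. The tensor
$\pr_{\mf b^\perp}\circ R=\pr_{\mf b^\perp}\circ\hat R$ is matched, hence
$\mf b$-invariant. This says that $\mf b\cdot R\subset\mc K(\mf b)$. The
component of $R$ orthogonal to $\mc K(\mf b)$ is therefore invariant, and
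Lemma~\ref{le:generic} applies at every point of $U$.

In both cases the curvature fails to be generic on an open set, which is a
contradiction. So $\RDist$ is involutive along each non-open orbit, which
therefore has dimension $n$. Such an orbit projects to $M$ and to $\hM$ by local
diffeomorphisms inducing the same metric and the same orientation. By
completeness, curves in $M$ and in $\hM$ lift to the orbit, so both projections
are Riemannian coverings. This gives an orientation preserving isometry between
the universal coverings. Conversely, the differential of such an isometry
defines an $n$-dimensional orbit. If there is none, all the orbits are open and
$Q$ is a single orbit.
\end{proof}

\end{document}
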